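\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\def\A{\mathbb A}
\def\G{\mathbb G}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\Qb{\overline{\Q}}
\def\sY{\mathcal Y}

\begin{document}
\title[Rigidity for cyclotomic integral points]{A short proof of rigidity for cyclotomic integral points in affine dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37P05; Secondary 37P35, 11R18}

\keywords{Cyclotomic points, vanishing subsums, monomial maps, regular endomorphisms.}

\begin{abstract}
Let $f$ be a dominant endomorphism of an affine variety over a number field. Ji, Xie and Zhang proved that if $f$ almost preserves a Zariski-dense set of cyclotomic integral points of bounded house, then an iterate of $f$ is a quotient of a group endomorphism of a torus. We give a short proof of this theorem from the same two classical inputs, Loxton's theorem and the torsion points theorem. We write the points as sums of roots of unity with no vanishing subsum. On such sums $f$ acts by finitely many monomial maps, and the pigeonhole principle finishes the proof. We also give a direct deduction of their theorem on cyclotomic preperiodic points of regular endomorphisms of $\A^N$.
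\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Statement of the main result}
This note concerns the following class of dynamical systems, introduced in \cite[Definition 1.1]{JXZ}.

\begin{Def}
Let $f$ be a dominant endomorphism of an irreducible affine variety $X$ over $\Qb$. The pair $(X,f)$ is of \emph{monomial type} if
$$f^{\circ l}\circ\phi=\phi\circ g$$
for some integer $l\geq1$, some group endomorphism $g$ of a torus $\G_m^n$, and some dominant morphism $\phi:\G_m^n\to X$, all over $\Qb$. Necessarily $n\geq\dim X$. If equality can be achieved, the pair is of \emph{strongly monomial type}.
\end{Def}

Let $U\subset\Qb\subset\C$ be the group of roots of unity, and put $K^c=K(U)$ for a number field $K$. The \emph{house} of an algebraic number is the largest absolute value of its conjugates over $\Q$.

Our purpose is to give a new proof of the main theorem of Ji, Xie and Zhang \cite[Theorem 1.2]{JXZ}.

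\begin{Thm}[Ji--Xie--Zhang]\label{thmmain}
Let $K$ be a number field, $X$ a geometrically irreducible closed subvariety of $\A^N_K$ of positive dimension, and $f:X\to X$ a dominant endomorphism over $K$. Suppose that a set $P\subseteq X(K^c)$ has the following three properties.
\begin{itemize}
\item[(DCI)] The set $P$ is Zariski-dense in $X$, and for some integer $M\geq1$ the coordinates of $My$ are algebraic integers for all $y\in P$.
\item[(BH)] For some $c>0$, all coordinates of all points of $P$ have house at most $c$.
\item[(AI)] The points $y\in P$ with $f(y)\notin P$ are not Zariski-dense in $X$.
\end{itemize}
Then $(X,f)$ is of monomial type over $\Qb$.
\end{Thm}

The whole proof consists of Lemma \ref{lemrule} and \S\ref{secmain}. No result of \cite{JXZ} is used.

\subsection{An application}
A polynomial self-map of $\A^N$ is a \emph{regular endomorphism of degree $d$} if it extends to an endomorphism of $\P^N$ of algebraic degree $d$. The principal application of Theorem \ref{thmmain} is \cite[Theorem 1.5]{JXZ}. We prove it in the following form, which also identifies $g$.

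\begin{Thm}\label{thmapp}
Let $f$ be a regular endomorphism of $\A^N$ of degree $d\geq2$ over a number field $K$, and suppose that the $f$-preperiodic points in $\A^N(K^c)$ are Zariski-dense. Then there are an integer $l\geq1$ and a dominant morphism $\phi:\G_m^N\to\A^N$ over $\Qb$ with
$$f^{\circ l}(\phi(t_1,\dots,t_N))=\phi(t_1^{d^l},\dots,t_N^{d^l}).$$
In particular, $(\A^N,f)$ is of strongly monomial type.
\end{Thm}

In \cite{JXZ} the torus is cut down to dimension $N$ by a general theorem on cohomologically hyperbolic maps \cite[Theorem 1.3]{JXZ}, which we neither use nor reprove. For regular endomorphisms a Newton polytope and the chain rule suffice; see \S\ref{secapp}.

\subsection{Motivation and previous results}
The case $N=1$ of Theorem \ref{thmapp} goes back to Dvornicich and Zannier \cite[Theorem 2]{DZ07}. They showed that a polynomial of degree $d\geq2$ over $K$ with infinitely many preperiodic points in $K^c$ is conjugate to $z^d$ or, up to sign, to a Chebyshev polynomial. The strategy of combining Loxton's theorem with the torsion points theorem is theirs. Related one-variable results are due to Ostafe \cite{Ostafe} and Chen \cite{Chen}. Recently Ingram and Mello \cite{IM} applied this strategy to postcritically finite polynomials over $K^c$, and Zhang \cite[\S1.5]{Zhang} sketched how Theorem \ref{thmmain} applies to the same problem.

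The only earlier proof of Theorem \ref{thmmain} that we know is the one in \cite[\S3]{JXZ}. There $f$ is lifted to a multivalued correspondence on a union of torsion cosets, and most of the work goes into making that correspondence a map. One shrinks $P$ by noetherian induction, composes correspondences, passes to iterated images to gain surjectivity, normalizes $X$ in the function field of a torus, and divides by the stabilizer of the fibers. None of these operations is needed below. We keep three ideas from \cite{JXZ}: parametrizing $P$ by torsion points on finitely many tori, looking for a periodic component, and moving the origin to a periodic torsion point.

Discarding vanishing subsums is a classical device, due in this setting to Mann \cite{Mann} and to Conway and Jones \cite{CJ}. Lemma \ref{lemrule} is a variant of Mann's theorem on linear relations between roots of unity, and its proof is the standard comparison of characters on a coset, as in \cite{Laurent}. Our contribution is the observation that this device makes the lift of $f$ single-valued on each piece from the start.

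\subsection{Sketch of the proof}
The proof has three steps.

First, Loxton's theorem writes each $y\in P$ as $\sum_j v_ja_j$, with a bounded number of terms, roots of unity $v_j$, and vectors $a_j$ from a finite set. We delete all vanishing subsums. This matters because an expression such as $\zeta+\zeta^{-1}+w+(-w)$ has a parameter $w$ on which its value does not depend, and such parameters make the lift of $f$ multivalued.

Second, we compare the expressions of $y$ and $f(y)$. A term in the expression of $f(y)$ cannot be cancelled by its neighbors, so it must match a monomial in the terms of $y$. Hence $f$ lifts to monomial maps between finitely many torsion cosets dominating $X$.

Third, these maps act on a finite set of cosets with a marked torsion point. A periodic element of this set gives the torus, its origin, and the endomorphism $g$.

\section{Preliminaries}
From now on, varieties are taken over $\Qb$ and identified with their sets of $\Qb$-points. Topological terms refer to the Zariski topology. We shall use the elementary fact that a set $S$ meets every irreducible component of its closure $\overline S$ in a dense subset of that component.

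\subsection{Loxton's theorem}
The following result is due to Loxton \cite[Theorem 1]{Loxton} for $K=\Q$, and to Dvornicich and Zannier \cite[Theorem L]{DZ07} in general.

\begin{Thm}\label{thmL}
For a number field $K$ and a real number $R>0$, there are a finite set $E\subset K$ and an integer $b$ such that every algebraic integer in $K^c$ of house at most $R$ is a sum of at most $b$ terms $\eta\zeta$, with $\eta\in E$ and $\zeta\in U$.
\end{Thm}

\subsection{Tori and the torsion points theorem}
A \emph{subtorus} of $\G_m^r$ is a connected algebraic subgroup. It is isomorphic to some $\G_m^n$; see \cite[Chapter 3]{BG}. We allow $\G_m^0$, which is a point. For $\alpha\in\Z^r$ we write $x^\alpha=x_1^{\alpha_1}\cdots x_r^{\alpha_r}$.

By a \emph{monomial map} we mean a map $g:\G_m^r\to\G_m^s$ whose coordinates have the form $\zeta x^\alpha$ with $\zeta\in U$. Equivalently, $g(1)$ is torsion and $g(1)^{-1}g$ is a homomorphism of algebraic groups. A composite of monomial maps is monomial. If $g(1)^m=1$, then $g$ sends $m$-torsion points to $m$-torsion points.

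The next theorem is due to Laurent \cite{Laurent}; see also \cite[Theorem 1.1]{Zannier}.

\begin{Thm}[Torsion points theorem]\label{thmtorsion}
If $S$ is a set of torsion points of $\G_m^r$, then each irreducible component of $\overline S$ is a translate of a subtorus by a torsion point.
\end{Thm}

\subsection{Sums with no vanishing subsum}
To a sequence $a=(a_1,\dots,a_s)$ of vectors in $\Qb^N$ we attach the torus $G_a=\G_m^s$ and the morphism
$$\Phi_a:G_a\to\A^N,\qquad z\mapsto z_1a_1+\dots+z_sa_s.$$
The empty sequence is allowed, and gives the point $0$.

\begin{Def}
A point $v\in G_a$ is \emph{reduced} if it is torsion and $\sum_{j\in J}v_ja_j\neq0$ for every non-empty $J\subseteq\{1,\dots,s\}$.
\end{Def}

\begin{Lem}\label{lemrule}
Fix a sequence $a$ and a morphism $F:\G_m^r\to\A^N$. There is a finite set of monomial maps $\G_m^r\to G_a$ with the following property: if $u\in\G_m^r$ is torsion, $v\in G_a$ is reduced, and $F(u)=\Phi_a(v)$, then $v=g(u)$ for some $g$ in this set.
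\end{Lem}

\begin{proof}
Let $W$ be one of the finitely many irreducible components of the closure of the set of such pairs $(u,v)$. It suffices to show that $W$ lies in the graph of a monomial map.

Choose one of these pairs $(u,v)$ in $W$. By Theorem \ref{thmtorsion}, $W=(u,v)\cdot H$ for a subtorus $H\subseteq\G_m^r\times G_a$. Write $F(x)=\sum_\alpha x^\alpha c_\alpha$ with $c_\alpha\in\Qb^N$. The equation $F(x)=\Phi_a(z)$ holds on all of $W$, so
$$\sum_\alpha x^\alpha\,(u^\alpha c_\alpha)=\sum_{j=1}^s z_j\,(v_ja_j)\qquad\text{for all }(x,z)\in H.$$
Both sides are linear combinations of characters of $H$. Fix $j$. When equal characters are collected, the coefficient of $z_j|_H$ on the right is a non-empty subsum of $\sum_i v_ia_i$, and it is non-zero because $v$ is reduced. Distinct characters are linearly independent, so this character also occurs on the left. Thus $z_j=x^{\alpha_j}$ on $H$ for some $\alpha_j\in\Z^r$. Hence $W$ lies in the graph of the monomial map $x\mapsto(v_ju^{-\alpha_j}x^{\alpha_j})_{1\leq j\leq s}$.
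\end{proof}

\section{Proof of the main result}\label{secmain}
\begin{proof}[Proof of Theorem \ref{thmmain}]
Extend $f$ to a polynomial self-map of $\A^N$.

\medskip

{\bfseries Step 1: Reduced Expressions.}

Let $e_1,\dots,e_N$ be the standard basis of $\Qb^N$. By (DCI), (BH), and Theorem \ref{thmL} with $R=Mc$, each $y\in P$ is a sum of at most $Nb$ vectors $\zeta\cdot(\eta/M)e_i$ with $\zeta\in U$ and $\eta\in E$. Delete vanishing subsums until none is left. This gives a finite set $A$ of sequences such that every $y\in P$ equals $\Phi_a(v)$ for some $a\in A$ and some reduced $v\in G_a$.

Put $G=\bigsqcup_{a\in A}G_a$, and let $\Phi:G\to\A^N$ be equal to $\Phi_a$ on $G_a$. Let $\Sigma\subseteq G$ be the set of reduced points whose image lies in $P$. Then $\Phi(\Sigma)=P$ and $\Phi(\overline\Sigma)\subseteq X$. Let $\sY$ be the finite set of irreducible components $Y$ of $\overline\Sigma$ for which $\Phi(Y)$ is dense in $X$. It is non-empty, since $P$ is dense and $X$ is irreducible.

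\medskip

{\bfseries Step 2: Monomial Lifts.}

We claim that for every $Y\in\sY$ there are $Y'\in\sY$ and a monomial map $g_Y$, from the torus containing $Y$ to the torus containing $Y'$, such that
\begin{equation}\label{eqlift}
g_Y(Y)\subseteq Y'\qquad\text{and}\qquad\Phi\circ g_Y=f\circ\Phi\ \text{ on }Y.
\end{equation}

Say $Y\subseteq G_a$. The set $\Sigma\cap Y$ is dense in $Y$. Its points $u$ with $f(\Phi(u))\notin P$ lie in a proper closed subset of $Y$, by (AI) and the density of $\Phi(Y)$. So for a dense set of $u\in\Sigma\cap Y$ there is $v\in\Sigma$ with $f(\Phi(u))=\Phi(v)$. Lemma \ref{lemrule}, applied to $F=f\circ\Phi_a$ and to each sequence in $A$, shows that $v=g(u)$ with $g$ in a fixed finite set of monomial maps. As $Y$ is irreducible, a single map $g_Y$ serves for a dense set of $u$.

Taking closures, we get $g_Y(Y)\subseteq\overline\Sigma$ and $\Phi\circ g_Y=f\circ\Phi$ on $Y$. The irreducible set $g_Y(Y)$ lies in a component $Y'$ of $\overline\Sigma$. Finally, $\Phi(Y')\supseteq f(\Phi(Y))$ is dense in $X$ because $f$ is dominant. Thus $Y'\in\sY$, which proves the claim.

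\medskip

{\bfseries Step 3: Pigeonhole.}

Choose $m\geq1$ such that $g_Y(1)^m=1$ for all $Y\in\sY$, and such that some $Y\in\sY$ contains an $m$-torsion point. Then
$$(Y,\varepsilon)\mapsto(Y',g_Y(\varepsilon))$$
is a self-map of the non-empty finite set $\{(Y,\varepsilon):Y\in\sY,\ \varepsilon\in Y,\ \varepsilon^m=1\}$. Let $(Y,\varepsilon)$ be a periodic element, of period $l$. Composing the $l$ maps \eqref{eqlift} along its cycle, we obtain a monomial map $\psi$ with
$$\psi(Y)\subseteq Y,\qquad\psi(\varepsilon)=\varepsilon,\qquad\Phi\circ\psi=f^{\circ l}\circ\Phi\ \text{ on }Y.$$

By Theorem \ref{thmtorsion}, $Y=\varepsilon T$ for a subtorus $T\cong\G_m^n$. The homomorphism $g=\psi(1)^{-1}\psi$ satisfies $\psi(\varepsilon t)=\varepsilon g(t)$, so it restricts to a group endomorphism of $T$. The morphism $\phi:T\to X$ given by $\phi(t)=\Phi(\varepsilon t)$ is dominant, and
\[f^{\circ l}(\phi(t))=\Phi(\psi(\varepsilon t))=\Phi(\varepsilon g(t))=\phi(g(t)).\qedhere\]
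\end{proof}

\begin{Rem}\label{remsurj}
The proof in \cite{JXZ} produces a surjective $g$. This can be arranged afterwards, as is also done in \cite[\S1.5]{Zhang}. Indeed, the subtori $g^{\circ j}(T)$ decrease, so $g$ is surjective on $g^{\circ j}(T)$ for large $j$. Moreover $\phi(g^{\circ j}(T))=f^{\circ lj}(\phi(T))$ is still dense in $X$.
\end{Rem}

\section{Proof of the application}\label{secapp}
\begin{proof}[Proof of Theorem \ref{thmapp}]
Let $P$ be the set of preperiodic points in $\A^N(K^c)$.

\medskip

{\bfseries Step 1: The Hypotheses of Theorem \ref{thmmain}.}

We use the usual Nullstellensatz estimate (compare \cite[Theorem 3.11]{Silverman} and \cite[\S4]{JXZ}). Let $F_0=x_0^d,F_1,\dots,F_N$ be the forms defining $f$ on $\P^N$. They have no common zero, so for some $m\geq d$ we can write $x_i^m=\sum_jR_{ij}F_j$ for $0\leq i\leq N$, with forms $R_{ij}$ of degree $m-d$ over $K$. For an absolute value $|\cdot|_v$ on a field containing $K$, put $\|x\|_v=\max\{1,|x_1|_v,\dots,|x_N|_v\}$. Setting $x_0=1$, the triangle inequality gives
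\begin{equation}\label{eqgrowth}
c_v^{-1}\|x\|_v^d\leq\|f(x)\|_v\leq c_v\|x\|_v^d.
\end{equation}
Here $c_v\geq1$ depends only on the restriction of $|\cdot|_v$ to $K$. We can take $c_v=1$ if $v$ is non-archimedean and the coefficients of the $F_j$ and $R_{ij}$ have absolute value at most $1$.

If $\|x\|_v>c_v$, the norms along the orbit of $x$ increase strictly. Hence $\|y\|_v\leq c_v$ for all $y\in P$ and all places $v$ of $\Qb$. The archimedean places give (BH). The other places give a common denominator, because $c_v=1$ away from finitely many primes. So (DCI) holds, and (AI) follows from $f(P)\subseteq P$.

Theorem \ref{thmmain} and Remark \ref{remsurj} now give $f^{\circ l}\circ\phi=\phi\circ g$, with $\phi:\G_m^n\to\A^N$ dominant and $g$ surjective.

\medskip

{\bfseries Step 2: A Power Map.}

Write $\phi(t)=\sum_{\alpha\in S}t^\alpha p_\alpha$ with $S\subset\Z^n$ finite and $p_\alpha\in\Qb^N\setminus\{0\}$. Write $g(t)^\alpha=t^{B\alpha}$, where $B$ is a non-singular integer matrix. The exponents of $\phi\circ g$ form the set $B(S)$. They lie in the group generated by $S$, because $\phi\circ g$ is a polynomial in $\phi$. So $\phi$ and $g$ descend to the quotient torus having that group as its character group, and we may assume that $S$ generates $\Z^n$.

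Let $\Delta\subset\R^n$ be the convex hull of $S\cup\{0\}$. For $w\in\R^n$, the formula
$$\Big|\sum_\alpha b_\alpha t^\alpha\Big|_w=\max_{b_\alpha\neq0}e^{\langle\alpha,w\rangle}$$
defines a non-archimedean absolute value on $\Qb(t_1,\dots,t_n)$ that is trivial on $\Qb$. Thus \eqref{eqgrowth} gives $\|\phi\circ g\|_w=\|\phi\|_w^{d^l}$, that is,
$$\max_{\alpha\in B\Delta}\langle\alpha,w\rangle=d^l\max_{\alpha\in\Delta}\langle\alpha,w\rangle.$$
Since $w$ is arbitrary, $B\Delta=d^l\Delta$. The matrix $d^{-l}B$ therefore permutes the vertices of $\Delta$. These span $\R^n$, so the matrix has finite order. Replacing $g$ by an iterate and $l$ by the corresponding multiple, we obtain $g(t)=t^D:=(t_1^D,\dots,t_n^D)$ with $D=d^l$.

\medskip

{\bfseries Step 3: The Dimension of the Torus.}

The $N\times n$ matrix $J(t)=(t_j\,\partial\phi_i/\partial t_j)$ has rank $N$ over $\Qb(t_1,\dots,t_n)$, since $\phi$ is dominant. Differentiating $\phi(t^D)=f^{\circ l}(\phi(t))$ gives
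$$D\,J(t^D)=(f^{\circ l})'(\phi(t))\,J(t).$$
So $J(t^D)$ and $J(t)$, both of rank $N$, have the same row space. Every entry $\rho$ of the reduced row echelon form of $J$ thus satisfies $\rho(t^D)=\rho(t)$. Comparing degrees in each variable shows that $\rho$ is constant.

If $n>N$, it follows that $Jw=0$ for some non-zero constant vector $w\in\Qb^n$. But $Jw=\sum_{\alpha\in S}\langle\alpha,w\rangle t^\alpha p_\alpha$, so $\langle\alpha,w\rangle=0$ for all $\alpha\in S$. This is impossible, as $S$ generates $\Z^n$. Hence $n=N$.
\end{proof}

\end{document}
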